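\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\dO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
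\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{propABC}[thmABC]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Abhyankar's conjecture for profinite groups]{Abhyankar's conjecture for profinite groups\\ and anabelian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all quotients, finite or infinite, of the \'etale fundamental group of a smooth affine curve over $\overline{\bF}_p$, and all countably based quotients over an arbitrary algebraically closed field of characteristic $p$. For finite groups this is Abhyankar's conjecture, proved by Raynaud and Harbater. As a consequence, we decide when the fundamental group of an affine curve over $\overline{\bF}_p$ surjects onto that of a normal affine variety of positive dimension. Whenever it does, some surjection is not induced by a morphism of schemes.
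\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\scriptsize\tableofcontents}

\section{Introduction}

Anabelian geometry asks how much of a scheme, or of a morphism, can be read off from \'etale fundamental groups. For affine varieties in characteristic $p>0$ one expects a great deal even over an algebraically closed field, because wild covers vary in families. Tamagawa \cite[Proposition~1.24]{Tam} proved that a non-constant map to a quasi-affine variety is determined up to Frobenius by its effect on $\pi_1$, and Achinger and Stix \cite{AS} showed that its effect on points also determines it. Harbater and Tamagawa conjectured that a smooth affine curve is itself determined by its fundamental group, see \cite{Kum}.

Since $\pi_1$ is faithful in this sense, one wants to know which homomorphisms between these groups exist, and whether the surjective ones come from geometry. This leads to the inverse Galois problem for an affine curve: what are the quotients of its fundamental group? The finite quotients were predicted by Abhyankar \cite{Abh} and determined by Raynaud \cite{Ray} and Harbater \cite{Har94}. Here we determine the infinite ones.

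\smallskip

Throughout, $p$ is a fixed prime. Subgroups of profinite groups are closed, homomorphisms are continuous, and generation is topological. We write $p(G)$ for the subgroup of $G$ generated by its pro-$p$ subgroups, so that $G^{(p')}=G/p(G)$ is the maximal pro-$p'$ quotient. The group $G$ is \textbf{quasi-$p$} if $G=p(G)$, and \textbf{countably based} if it has countably many open subgroups. We call $G$ \textbf{admissible} if $H^{(p')}$ is finitely generated for every open subgroup $H\subseteq G$. If $U$ is the complement of $n\geq1$ points in a smooth projective curve of genus $g$, we put
\[
 r(U)=2g+n-1.
\]

\begin{thmABC}\label{thm:A}
Let $U$ be a smooth connected affine curve over an algebraically closed field $k$ of characteristic $p$. For a countably based profinite group $G$ the following are equivalent.
\begin{enumerate}[(a)]
\item $G$ is a quotient of $\pi_1(U)$.
\item $G$ is admissible, and $G^{(p')}$ can be generated by $r(U)$ elements.
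\end{enumerate}
\end{thmABC}

If $k$ is countable, then $\pi_1(U)$ is countably based and the theorem lists all its quotients. Finitely generated profinite groups are admissible, so Abhyankar's criterion holds for them verbatim. In particular $\pi_1(U)$ surjects onto the free profinite group of rank $r(U)$, which is the whole \'etale fundamental group of a complex curve of the same type. The consequence for anabelian geometry is the following.

\begin{thmABC}\label{thm:B}
Let $U$ be as in Theorem~\ref{thm:A}. Let $X$ be a normal connected affine variety of positive dimension over a countable algebraically closed field of characteristic $p$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\pi_1(X)^{(p')}$ can be generated by $r(U)$ elements.
\item There is a surjection $\pi_1(U)\surj\pi_1(X)$.
\item There is a surjection $\pi_1(U)\surj\pi_1(X)$ which is not induced, even up to conjugation, by any morphism of schemes $U\to X$.
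\end{enumerate}
\end{thmABC}

For smooth affine curves over $\overline{\bF}_p$, a surjection $\pi_1(U)\surj\pi_1(U')$ therefore exists if and only if $r(U)\geq r(U')$. These groups are projective, so for curves with the same Euler characteristic each is a retract of the other. Likewise $\pi_1(\bA^1)$ surjects onto $\pi_1(\bA^n)$ for every $n$. Thus the Hom-form of the anabelian conjecture fails over $\overline{\bF}_p$ for every affine curve. The tame fundamental group behaves differently: for curves of genus $0$ over $\overline{\bF}_p$ with the same number of punctures, a surjection between the tame groups forces the curves to be isomorphic as schemes \cite{Yan}. We make no claim about isomorphisms of fundamental groups.

\begin{rmk}
Serre \cite{Ser} proved Abhyankar's conjecture for solvable groups over $\bA^1$. After \cite{Ray} and \cite{Har94}, Pop \cite{Pop} and Harbater \cite{Har03} solved all finite embedding problems with quasi-$p$ kernel; see \cite{HOPS} for a survey. We use their theorem and do not reprove it. Together with projectivity, it realizes the infinite groups that are built from a realizable finite group by successive extensions with finite quasi-$p$ or Frattini kernels. In general, however, one meets infinitely many non-Frattini kernels of order prime to $p$. The corresponding embedding problems need not be solvable unless one passes to an open subgroup or adds branch points \cite{HS}. Other results on the infinite structure of $\pi_1(U)$, such as \cite{PSZ} and \cite{Kum}, concern its subgroups.
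\end{rmk}

The implication (a)$\Rightarrow$(b) of Theorem~\ref{thm:A} is immediate. By Grothendieck, $\pi_1(U)^{(p')}$ is free pro-$p'$ of rank $r(U)$, and every open subgroup of $\pi_1(U)$ is again the fundamental group of a curve. Conversely, (b) provides a surjection $\pi_1(U)\surj G^{(p')}$, and it remains to lift it to $G$. This is the case $A=G^{(p')}$ of the next statement.

\begin{propABC}\label{prop:C}
Let $G$ be a countably based admissible profinite group and let $\gamma\colon G\surj A$ be a surjection with quasi-$p$ kernel. Assume that $A$ has an open pro-$p'$ subgroup. Then for every surjection $\alpha\colon\pi_1(U)\surj A$ there is a surjection $\beta\colon\pi_1(U)\surj G$ with $\gamma\beta=\alpha$.
\end{propABC}

For the proof we approximate $G$ by the infinite groups $G/p(N)$, with $N$ open and normal, in place of the finite groups $G/N$. All kernels then become quasi-$p$, but each step has to produce an infinite tower of covers at once. In \S\ref{sec:gen} we show that what a non-surjective lift lacks can be supplied by \emph{finitely many} conjugates of one element of order $p$. This uses the classification of finite simple groups, and follows the strategy of Nikolov and Segal \cite[\S2]{NS}. In \S\ref{sec:AS} we insert these conjugates on a small disc near a point at infinity, without creating a branch point. Here we use rigid patching and Runge approximation in the manner of \cite{Ray}. Theorem~\ref{thm:B} is deduced in \S\ref{sec:exotic}.

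Two examples explain the hypotheses of Theorem~\ref{thm:A}. Let $\ell\equiv1\bmod p$ be a prime, and view characters of order $p$ as taking values in $\bF_\ell^\times$.

\begin{example}
Let $\chi$ be a nontrivial character of $\bZ/p\bZ$ and let $G=\big(\prod_{i\geq1}\bF_\ell(\chi)\big)\rtimes\bZ/p\bZ$. This group is quasi-$p$, so all its finite quotients occur over $\bA^1_k$. It is not admissible, so it occurs over no curve.
\end{example}

\begin{example}
Let $J$ be an uncountable set and $G_0=(\bZ/p\bZ)^J$, with character group $\bigoplus_J\bF_p$. Let $n(\chi)$ be the number of nonzero coordinates of $\chi$. By Lemma~\ref{lem:semidirect}, the group $G=\big(\prod_{\chi\neq0}\bF_\ell(\chi)^{n(\chi)}\big)\rtimes G_0$ is admissible and quasi-$p$. Suppose that it is a quotient of $\pi_1(U)$. Then infinitely many coordinate characters have Swan conductors below a common bound, and so do all their linear combinations $\chi$. But $\dim\rH^1(\pi_1(U),\bF_\ell(\chi))\geq n(\chi)$, which contradicts \eqref{eq:GOS} below. Hence ``countably based'' cannot be omitted, however large $k$ is.
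\end{example}

\section{Preliminaries on fundamental groups}

From now on $U$ and $k$ are as in Theorem~\ref{thm:A}, and $\overline U$ is the smooth compactification of $U$.

\subsection{Reminder on affine curves}

We use the following known facts.

\begin{enumerate}[(F1)]
\item The group $\pi_1(U)^{(p')}$ is free pro-$p'$ of rank $r(U)$, and the tame quotient of $\pi_1(U)$ is finitely generated \cite[XIII, 2.12]{SGA}.
\item The group $\pi_1(U)$ is projective \cite[Proposition~1]{Ser}. Hence homomorphisms from $\pi_1(U)$ lift along all surjections of profinite groups \cite[\S7.6]{RZ}.
\item If $B\surj A$ is a surjection of finite groups with quasi-$p$ kernel, then every surjection $\pi_1(U)\surj A$ lifts to a surjection onto $B$, see \cite[Theorem~B]{Pop} and \cite[\S4]{Har03}.
\item For $\ell\neq p$ and a nontrivial character $\chi\colon\pi_1(U)\to\bF_\ell^\times$, the Grothendieck--Ogg--Shafarevich formula \cite{GOS} reads
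\begin{equation}\label{eq:GOS}
 \dim\rH^1(\pi_1(U),\bF_\ell(\chi))=r(U)-1+\sum_{c\in\overline U\setminus U}\Sw_c(\chi).
\end{equation}
\end{enumerate}

\subsection{Reminder on specialization}

If a finite group $\Delta$ acts on a connected scheme $V$, put
\[
 \Pi(V,\Delta)=\pi_1([V/\Delta])\big/p(\pi_1(V)).
\]
This is an extension of $\Delta$ by $\pi_1(V)^{(p')}$.

\begin{lemma}\label{lem:sp}
Let $R$ be a strictly henselian regular local ring with residue field $k$, and let $\Omega$ be an algebraically closed field containing $R$. Let $V$ be the complement of a possibly empty divisor, finite \'etale over $R$, in a smooth proper $R$-curve with geometrically connected fibres. If $\Delta$ acts on $V$ over $R$, then the maps
\[
 \Pi(V_k,\Delta)\longrightarrow\Pi(V,\Delta)\longleftarrow\Pi(V_\Omega,\Delta)
\]
are isomorphisms.
\end{lemma}

\begin{proof}
They induce the identity on $\Delta$, and isomorphisms on the prime-to-$p$ fundamental groups by \cite[X, 3.9 and XIII, 2.9--2.10]{SGA}.
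\end{proof}

It follows that the infinite covers we need may be constructed over a larger field.

\begin{lemma}\label{lem:descent}
Let $B$ be a profinite group with an open normal pro-$p'$ subgroup $N$, let $A$ be a quotient of $B$, and let $\alpha\colon\pi_1(U)\to A$ be a homomorphism. Let $\Omega/k$ be an algebraically closed extension. If the pullback of $\alpha$ to $\pi_1(U_\Omega)$ lifts to a surjection $\beta_\Omega$ onto $B$, then $\alpha$ lifts to a surjection onto $B$.
\end{lemma}

\begin{proof}
Put $\Delta=B/N$. The $\Delta$-cover of $U_\Omega$ given by $\beta_\Omega$, its smooth compactification and its points at infinity spread out over a smooth $k$-subalgebra of $\Omega$. Let $R$ be the strict henselization of this algebra at a closed point, and extend the inclusion into $\Omega$ to $R$. We obtain a $\Delta$-torsor $V\to U_R$ to which Lemma~\ref{lem:sp} applies. We take all base points on the section of $U_R$ given by some $u\in U(k)$.

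Since $N$ is pro-$p'$, the map $\beta_\Omega$ factors through $\Pi(V_\Omega,\Delta)$. By Lemma~\ref{lem:sp} it extends to $\beta_R\colon\pi_1(U_R)\to B$, and the restriction $\beta$ of $\beta_R$ to the closed fibre $U$ is surjective.

The map $\pi_1(U_\Omega)\to\pi_1(U_R)$ is surjective. Indeed, if $F$ is the fraction field of $R$, then $\pi_1(U_F)$ surjects onto $\pi_1(U_R)$ by normality. It is generated by the images of $\pi_1(U_\Omega)$ and of $\pi_1(\Spec F)$ under $u$, and the latter dies in $\pi_1(U_R)$ because $\pi_1(\Spec R)=1$. Now the composite $\pi_1(U_R)\to B\to A$ and the pullback of $\alpha$ agree on $\pi_1(U_\Omega)$, so they are equal. Restricting to the closed fibre shows that $\beta$ lifts $\alpha$.
\end{proof}

\section{Generation by conjugates of an element of order \texorpdfstring{$p$}{p}}\label{sec:gen}

This section is pure group theory. We write $\sigma^x=x^{-1}\sigma x$, and $\sigma^M$ for the set of conjugates of $\sigma$ under a group $M$.

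\begin{prop}\label{prop:gen}
Let $B$ be a finitely generated profinite group with an open normal pro-$p'$ subgroup $N$. Let $\sigma\in B$ have order $p$, let $K$ be its normal closure, and let $H$ be a subgroup with $H(K\cap N)=B$. Then there are finitely many $x_1,\dots,x_m\in K\cap N$ with
\[
 B=\gen{H,\sigma^{x_1},\dots,\sigma^{x_m}}.
\]
\end{prop}

The statement resembles \cite[Theorem~1.1]{NS}, whose hypotheses do not hold here. As there, one first shows that $\sigma$ has few fixed points on chief factors, and then counts. The arguments for the Fitting subgroup and for permuted components in Lemma~\ref{lem:linear} are adapted from \cite[\S2.1]{NS}. For coprime action and the generalized Fitting subgroup we refer to \cite[Chapters~3 and~9]{Isa}.

\subsection{Simple groups}

We identify a finite non-abelian simple group $S$ with its group of inner automorphisms. We need the structure of $\Out(S)$, see \cite[\S2.5]{GLS}, and two further consequences of the classification. First, if $S\subseteq A\subseteq\Aut(S)$ and $A/S$ is generated by two elements, then so is $A$ \cite{DL}; in particular $S$ is generated by two elements. Second, there is an absolute constant $c_0$ with the following property \cite[Theorem~1.1]{LS}: if $Y\subseteq S$ is stable under conjugation and $|Y|^5\geq|S|$, then every element of $S$ is a product of $c_0$ elements of $Y$. We fix
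\[
 t=\max\{4c_0,9\}.
\]

\begin{lemma}\label{lem:simple}
Let $S$ be a finite non-abelian simple group of order prime to $p$. Then $p$ is odd, and the following hold.
\begin{enumerate}[(1)]
\item Any two cosets of $S$ in $\Aut(S)$ have representatives generating a group that contains $S$.
\item If $\theta\in\Aut(S)$ has order $p$, then $|\theta^S|\geq|S|^{2/9}$.
\item If $\theta_1,\dots,\theta_t\in\Aut(S)$ have order $p$, then $S\subseteq\gen{\theta_1^{y_1},\dots,\theta_t^{y_t}}$ for suitable $y_j\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The order of $S$ is even, so $p$ is odd. For (1), the group generated by $S$ and the two cosets has two generators. By Gasch\"utz's lemma they can be chosen in the given cosets.

Suppose that $S$ has an automorphism of order $p$. Then $\Out(S)$ is not a $2$-group, so $S$ is of Lie type. Let $O\subseteq\Out(S)$ be the normal subgroup of diagonal automorphisms. We claim that $p$ divides neither $|O|$ nor $|\Aut(O)|$. If $S$ is $\mathrm{PSL}_n$ or $\mathrm{PSU}_n$, then $O$ is cyclic of order at most $n$, and $n<p$ since otherwise a permutation matrix gives an element of order $p$ in $S$. For Suzuki groups $O=1$. In all other cases $|O|\leq4$, and $p\geq5$ because $3$ divides $|S|$. This proves the claim.

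In $\Out(S)/O$ the field automorphisms form a cyclic central subgroup of index $1$, $2$ or, for type $D_4$, of index $6$. This index is prime to $p$. By the claim, $\Out(S)$ has a normal cyclic Sylow $p$-subgroup, and hence a unique subgroup of order $p$. By Sylow's theorem, every subgroup of order $p$ in $\Aut(S)$ is then $S$-conjugate to $\gen\theta$ for one fixed field automorphism $\theta$.

Let $P$ be the standard Sylow subgroup of $S$ for the defining characteristic. The order formulas give $|S|\leq|P|^3$. The group $C_P(\theta)$ has order $|P|^{1/p}$, and by coprime action it is a Sylow subgroup of $C_S(\theta)$. Thus $|\theta^S|\geq|P|^{2/3}$, which proves (2).

For (3), after replacing each $\theta_j$ by a power we may assume that $\theta_j\in\theta^S$. The set $Y=\{a^{-1}b\ ;\ a,b\in\theta^S\}\subseteq S$ is stable under conjugation, and $|Y|^5\geq|S|$ by (2). Writing two generators of $S$ as products of $c_0$ elements of $Y$ uses at most $4c_0$ elements of $\theta^S$.
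\end{proof}

\subsection{Fixed points of coprime automorphisms}

We record a consequence of Sylow's theorem.
\begin{equation}\label{eq:sylow}
\parbox{0.82\textwidth}{If $\sigma$ has order $p$ and normalizes a finite $p'$-group $D$, then the elements of order $p$ in the coset $D\sigma$ are the $D$-conjugates of $\sigma$.}
\end{equation}
In the next two lemmas $\Gamma=N\rtimes\gen\sigma$, where $N$ is a finite $p'$-group and $\sigma$ has order $p$.

\begin{lemma}\label{lem:perm}
Let $\Lambda$ be a transitive $\Gamma$-set. Either $\sigma$ moves at least half of the points of $\Lambda$, or $\sigma$ acts trivially and $C_N(\sigma)$ acts transitively.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ fixes a point $\lambda$. Then $N$ is transitive; let $D$ be the stabilizer of $\lambda$ in $N$. If $\sigma$ fixes $\lambda x$ with $x\in N$, then $x\sigma x^{-1}\in D\sigma$, so $x\in D\,C_N(\sigma)$ by \eqref{eq:sylow}. Hence the fixed points form one $C_N(\sigma)$-orbit, of size $|C_N(\sigma):C_D(\sigma)|$.

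It suffices to show that this number divides $|\Lambda|=|N:D|$. For a prime $\ell$ choose $\sigma$-stable Sylow $\ell$-subgroups $P_0\subseteq P$ of $D$ and $N$. Then $C_{P_0}(\sigma)$ and $C_P(\sigma)$ are Sylow subgroups of $C_D(\sigma)$ and $C_N(\sigma)$, and $|C_P(\sigma):C_{P_0}(\sigma)|\leq|P:P_0|$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $V$ be a simple $\Gamma$-module over an algebraically closed field, on which $\sigma$ acts nontrivially. Then $\codim V^\sigma\geq(\dim V)/t$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. The kernel of the action contains no conjugate of $\sigma$ and thus lies in $N$, so we may assume that $V$ is faithful.

Suppose that the restriction of $V$ to some normal subgroup of $\Gamma$ has several isotypic components, and apply Lemma~\ref{lem:perm} to the set of these. If $\sigma$ moves at least half of them, then $\codim V^\sigma\geq(\dim V)/4$. Otherwise they are all $\sigma$-stable, and isomorphic as $\gen\sigma$-modules. Each is a simple module for its stabilizer, so induction applies. We may therefore assume that $V$ is isotypic for every normal subgroup of $\Gamma$. In particular, abelian normal subgroups consist of scalars.

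It is now enough to find at most $t$ conjugates of $\sigma$ which generate a group without nonzero fixed vectors. If $\sigma$ centralizes $N$, it is a nontrivial scalar and we are done. Otherwise $\sigma$ does not centralize the generalized Fitting subgroup $F^*$ of $N$: if it did, then $[N,\sigma]\subseteq C_N(F^*)\subseteq F^*$, and so $[N,\sigma]=[N,\sigma,\sigma]=1$.

\smallskip\noindent\emph{Case 1.} Suppose that $\sigma$ does not centralize the Fitting subgroup $F$ of $N$. All characteristic abelian subgroups of $F$ consist of scalars. Hence $F$ has class at most $2$, and its centre consists of scalars. Choose $x\in F$ with $u=[x,\sigma]\neq1$. Either $u$ or some commutator $[u,y]$ with $y\in F$ is a nontrivial scalar. This scalar lies in a group generated by four conjugates of $\sigma$.

\smallskip\noindent\emph{Case 2.} Suppose that $\sigma$ does not centralize some component $L$ of $N$. As $L$ is normal in $F^*$ and $V$ is faithful and isotypic for $F^*$, we have $V^L=0$. So it suffices to generate a group $J$ containing $L$.

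If $\sigma$ normalizes $L$, it induces an automorphism of order $p$ of the simple group $L/Z(L)$. By Lemma~\ref{lem:simple}(3), some $t$ conjugates of $\sigma$ under $L$ generate a group $J$ with $L=(J\cap L)Z(L)$. Since $L$ is perfect, $L\subseteq J$.

Otherwise the components $L^{\sigma^{-1}}$, $L$, $L^\sigma$ are distinct, because $p$ is odd, and so they commute. Let $a,b$ generate $L$. The group $J=\gen{\sigma,\sigma^a,\sigma^b}$ contains $u=a^{-1}a^\sigma$ and $v=b^{-1}b^\sigma$. It thus contains $[u,v^{\sigma^{-1}}]=[a^{-1},b]$, a non-central element of $L$. Moreover $J\cap L$ is normalized by $u$ and $v$, hence by $a$ and $b$. As $L$ is quasisimple, $L\subseteq J$.
\end{proof}

\begin{lemma}\label{lem:chief}
Let $B$ be a finite group with a normal $p'$-subgroup $N$ of index at most $s$. Let $M\subseteq N$ be a minimal normal subgroup of $B$, and let $\sigma\in B$ be an element of order $p$ not centralizing $M$.
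\begin{enumerate}[(1)]
\item If $M$ is a product of $n$ non-abelian simple groups, then at least $n/(2s)$ of them are not centralized by $\sigma$.
\item In all cases $|\sigma^M|\geq|M|^{1/(st)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Gamma=N\gen\sigma$. Let first $M\simeq S^n$ be non-abelian. The $\Gamma$-orbit of a factor not centralized by $\sigma$ has at least $n/s$ members. By Lemma~\ref{lem:perm}, either $\sigma$ moves at least half of them or it centralizes none of them. This proves (1). Each $p$-cycle of factors contributes $|S|^{p-1}$ to $|\sigma^M|=|M:C_M(\sigma)|$, and each factor that is normalized but not centralized contributes at least $|S|^{2/9}$. Hence $|\sigma^M|\geq|M|^{1/(9s)}$.

Now let $M$ be an $\bF_\ell$-vector space. By Clifford's theorem it is a sum of simple $N$-modules of dimension at least $(\dim M)/s$. It is also semisimple over $\Gamma$, since $\ell\neq p$. Choose a simple $\Gamma$-summand $V$ on which $\sigma$ is nontrivial. Over $\overline{\bF}_\ell$ it splits into Galois conjugate simple modules, and Lemma~\ref{lem:linear} gives $\codim M^\sigma\geq(\dim V)/t\geq(\dim M)/(st)$.
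\end{proof}

\subsection{Lifting generators through a minimal normal subgroup}

For $d,s\geq1$ put
\[
 m_1=2sp(t+1),\qquad m_2=2st(d+3)+1,\qquad m=m_1+m_2.
\]

\begin{lemma}\label{lem:lift}
In the situation of Lemma~\ref{lem:chief}, assume that $B$ is generated by $d$ elements. Let $H$ be a subgroup and let $\sigma_1,\dots,\sigma_m$ be conjugates of $\sigma$ with $B=M\gen{H,\sigma_1,\dots,\sigma_m}$. Then there are $y_j\in M$ with $B=\gen{H,\sigma_1^{y_1},\dots,\sigma_m^{y_m}}$.
\end{lemma}

\begin{proof}
Call a subgroup $C\subseteq B$ \emph{thin} if $CM=B$ and either $C\cap M=1$, or $M$ is non-abelian and $C\cap M$ is a proper subgroup of $M$ projecting onto every simple factor.

\smallskip\noindent\emph{Step 1. We can choose $y_1,\dots,y_{m_1}$ so that, for all choices of the other $y_j$, the group $C=\gen{H,\sigma_1^{y_1},\dots,\sigma_m^{y_m}}$ is either $B$ or thin.}

We always have $CM=B$. If $M$ is abelian, then $C\cap M$ is normal in $B$ and any choice works. Let $M=S_1\times\dots\times S_n$ be non-abelian. We define a graph on $\{1,\dots,n\}$, with multiple edges allowed. For each $j\leq m_1$ and each $p$-cycle of $\sigma_j$ on the factors, choose one index $i$ in the cycle and draw an edge from $i$ to its image. For each $j\leq m_1$ and each $S_i$ normalized but not centralized by $\sigma_j$, draw a loop at $i$.

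To an edge $e$ from $i$ to $i'$ attach a variable $y_e\in S_{i'}$, and let $y_j$ be the product of the variables on the edges coming from $\sigma_j$. If $e$ comes from $\sigma_j$, then $\sigma_j^{y_j}$ induces an isomorphism $S_i\to S_{i'}$ which depends only on $y_e$. As $y_e$ varies, it runs through a full coset of inner automorphisms if $i\neq i'$, and through an $S_i$-conjugacy class of automorphisms of order $p$ if $i=i'$.

By Lemma~\ref{lem:chief}(1) there are at least $m_1n/(2sp)=(t+1)n$ edges. So some connected component with $v$ vertices has at least $(t+1)v$ edges. Say it contains the vertex $1$. Choose a spanning tree of it, set $y_e=1$ on the tree, and use the isomorphisms along the tree to identify the factors in this component with $S_1$. At least $t+1$ edges of the component remain, and each gives an automorphism of $S_1$ induced by an element of $\gen{\sigma_j^{y_j}\ ;\ j\leq m_1}$. Either two of these edges are not loops, or $t$ of them are loops. By Lemma~\ref{lem:simple}(1) or (3) we can choose their variables so that $N_C(S_1)$ induces all inner automorphisms of $S_1$.

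The projection of $C\cap M$ to $S_1$ is stable under $N_C(S_1)$, so it is $1$ or $S_1$. Since $C$ permutes the factors transitively, $C$ is $B$ or thin.

\smallskip\noindent\emph{Step 2. There are at most $|M|^{d+3}$ thin subgroups.}

A thin subgroup $C$ is generated by $D=C\cap M$ and $d$ elements in prescribed cosets of $M$. So we must show that there are at most $|M|^3$ possibilities for $D$. If $D\neq1$, it is a subdirect product of non-abelian simple groups. It is therefore a product of diagonal copies of $S=S_1$, one for each block of a partition of the factors. This partition is invariant under the transitive group $C$. So it is determined by one block, and all blocks have the same size $b\geq2$. Given the partition, $D$ is determined by at most $n$ isomorphisms between factors. As $|\Aut(S)|\leq|S|^2$, there are at most $1+2^n|M|^2\leq|M|^3$ possibilities.

\smallskip\noindent\emph{Step 3. If $C$ is thin, $D=C\cap M$, and $\tau\in C$ has order $p$, then $|\tau^D|^2\leq|\tau^M|$.}

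We may assume that $D\neq1$. Both $|D:C_D(\tau)|$ and $|M:C_M(\tau)|$ are products over the orbits of $\tau$ on the blocks. An orbit of length $p$ contributes $|S|^{p-1}$ to the first and $|S|^{b(p-1)}$ to the second. Let a fixed block contribute $\kappa\leq|S|$ to the first. Then each fixed factor in this block contributes $\kappa$ to the second, and each $p$-cycle of factors contributes $|S|^{p-1}\geq\kappa^2$. Since $b\geq2$, the block contributes at least $\kappa^2$.

\smallskip\noindent\emph{Step 4. Conclusion.}

Choose the last $m_2$ elements $y_j\in M$ uniformly and independently. Fix a thin subgroup $C$ and let $D=C\cap M$. If $\sigma_j^M\cap C$ contains an element $\tau$, then it equals $\tau^D$ by \eqref{eq:sylow}. By Step~3 and Lemma~\ref{lem:chief}(2), the probability that $\sigma_j^{y_j}\in C$ is at most $|M|^{-1/(2st)}$. Hence the probability that some thin subgroup contains all $m_2$ of these conjugates is at most
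\[
 |M|^{d+3-m_2/(2st)}<1.
\]
By Step~1, any choice outside this event generates $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
Let $B$ be generated by $d$ elements, put $s=|B:N|$, and take $m$ as above.

Assume first that $B$ is finite, and use induction on $|K\cap N|$. If $K\cap N=1$, then $H=B$. Otherwise let $M\subseteq K\cap N$ be a minimal normal subgroup of $B$. By induction there are $(K\cap N)$-conjugates $\sigma_1,\dots,\sigma_m$ of $\sigma$ such that $C=\gen{H,\sigma_1,\dots,\sigma_m}$ satisfies $CM=B$. If $\sigma$ does not centralize $M$, apply Lemma~\ref{lem:lift}. If it does, then $M$ is central in $K=(K\cap C)M$. So $K\cap C$ is normal in $K$ of index prime to $p$. Since $K$ is quasi-$p$, we get $K\subseteq C$ and $C=B$.

In general, for each open normal subgroup $N'\subseteq N$ of $B$, consider the tuples in $(K\cap N)^m$ which work modulo $N'$. They form a closed set, which is nonempty by the finite case. These sets shrink with $N'$, so by compactness they have a common point.
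\end{proof}

\section{Artin--Schreier theory and patching}\label{sec:AS}

In this section we prove Proposition~\ref{prop:C}. By a torsor under a profinite group we mean a compatible system of torsors under its finite quotients. It is connected if all of these are. We write $\Ind$ for extension of the structure group.

\subsection{Local model}

The cover that will be inserted comes from characteristic $0$.

\begin{lemma}\label{lem:tail}
Let $\Gamma$ be a profinite group with a normal pro-$p'$ subgroup $\Gamma'$ of index $p$. Assume that $\Gamma$ is generated by elements $\sigma,\sigma_1,\dots,\sigma_m$ of order $p$ lying in one coset of $\Gamma'$. Then on $\bA^1_k=\Spec k[w]$ there are a connected $\Gamma$-torsor $T_2$ and a $\gen\sigma$-torsor $S$ such that $T_2\simeq\Ind_{\gen\sigma}^\Gamma S$ over $k\ls{w^{-1}}$.
\end{lemma}

\begin{proof}
Put $h=pm+1$. Let $C$ be the smooth projective model of $y^p-y=w^h$, with its action of $\Delta=\bZ/p\bZ$. Over $W(k)[\zeta_p]$, with $\lambda=\zeta_p-1$, the equation
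\[
 (1+\lambda y)^p=1+\lambda^pw^h
\]
defines a smooth proper $\Delta$-equivariant lift of $C$, see \cite{OSS} and \cite[II, Theorem~4.1]{GM}. Its geometric generic fibre $C_\eta$ is a Kummer cover of the $w$-line, branched at $\infty$ and at the $h$ simple zeros of the right-hand side. By Riemann's existence theorem, $\pi_1([C_\eta/\Delta])$ is the profinite group
\[
 \gen{a_1,\dots,a_h,a_\infty\mid a_1^p=\dots=a_h^p=a_\infty^p=a_1\cdots a_ha_\infty=1},
\]
and $a_1,\dots,a_h$ have the same nontrivial image in $\Delta$. Send the first $p$ generators to $\sigma_1$, the next $p$ to $\sigma_2$, and so on, and finally send $a_h$ to $\sigma$ and $a_\infty$ to $\sigma^{-1}$. This defines a surjection onto $\Gamma$ which induces an isomorphism $\Delta\simeq\Gamma/\Gamma'$. It therefore factors through $\Pi(C_\eta,\Delta)$, which is $\Pi(C,\Delta)$ by Lemma~\ref{lem:sp}.

We obtain a connected $\Gamma$-torsor on the smooth stack $[C/\Delta]$. Let $T_2$ be its restriction to the dense open $\bA^1_k$. The inertia groups of $T_2$ at $\infty$ have order $p$, so by Sylow's theorem one of them is $\gen\sigma$. Take $S=T_2/\Gamma'$, with $\Gamma/\Gamma'$ identified with $\gen\sigma$.
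\end{proof}

\subsection{Runge approximation}\label{ss:runge}

Let $\Omega$ be the completed algebraic closure of $k\ls\varpi$. Choose $a\in\Omega$ and $\delta,\rho\in|\Omega^\times|$ with $\delta<|a|<\rho<1$. Consider the affinoids
\[
 D=\{|z|\leq\rho\},\quad \partial D=\{|z|=\rho\},\quad
 D'=\{|z-a|\leq\delta\},\quad \partial D'=\{|z-a|=\delta\}.
\]
Nonzero elements of $k$ have absolute value $1$, so every series in $k[[z]]$ converges on $D$. Thus $R=\dO(D)[z^{-1}]$ and $R'=\dO(\partial D)\times\dO(D')$ are algebras over $k\ls z$. The following is a variant of the Runge argument in \cite{Ray}.

\begin{lemma}\label{lem:runge}
Let $\cQ$ be an \'etale sheaf of finite-dimensional $\bF_p$-vector spaces on $\Spec k\ls z$. Then restriction $\rH^1(\Spec R,\cQ)\to\rH^1(\Spec R',\cQ)$ is surjective.
\end{lemma}

\begin{proof}
The sheaf $\cQ\otimes_{\bF_p}\dO$ is a vector bundle on the spectrum of a field, hence free, say of rank $e$. In a basis its Frobenius has the form $\Phi(v)=Ev^{(p)}$, for a matrix $E$ over $k\ls z$. The Artin--Schreier sequence identifies our map with
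\[
 R^e/(1-\Phi)R^e\longrightarrow R'^e/(1-\Phi)R'^e.
\]
The subgroup $(1-\Phi)R'^e$ is open, because $\sum_i\Phi^i(v)$ converges for small $v$. So it suffices to see that $R$ is dense in $R'$. It is dense in each of the two factors. Moreover the elements
\[
 1-(a/z)^{p^i}=\big((z-a)/z\big)^{p^i}\in R
\]
tend to $1$ on $\partial D$ and to $0$ on $D'$.
\end{proof}

\subsection{Inserting the local model}

The next statement enlarges the monodromy of an infinite cover and keeps the cover \'etale over $U$.

\begin{prop}\label{prop:insert}
Let $B$ be a profinite group with an open normal pro-$p'$ subgroup $N$ and a normal subgroup $K$. Let $\beta_0\colon\pi_1(U)\to B$ be a homomorphism with image $H$, and let $I\subseteq H$ be the image of an inertia group at a point $c\in\overline U\setminus U$. Assume that
\begin{enumerate}[(i)]
\item $I$ has a normal elementary abelian $p$-subgroup $Q$ contained in $K$, and
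\item $B=\gen{H,\sigma^{x_1},\dots,\sigma^{x_m}}$ for some $1\neq\sigma\in Q$ and $x_1,\dots,x_m\in N$.
\end{enumerate}
Then there is a surjection $\beta\colon\pi_1(U)\surj B$ which agrees with $\beta_0$ modulo $K$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:descent} it suffices to construct a connected $B$-torsor on $U_\Omega$ whose quotient by $K$ is the torsor given by $\beta_0$.

A uniformizer $z$ at $c$ identifies the residue disc of $c$ in $\overline U{}^{\rm an}_\Omega$ with $\{|z|<1\}$. With the notation of \S\ref{ss:runge}, we cover $\overline U{}^{\rm an}_\Omega$ admissibly by
\[
 W_0=\overline U{}^{\rm an}_\Omega\setminus\{|z|<\rho\},\qquad
 W_1=D\setminus\{|z-a|<\delta\},\qquad W_2=D'.
\]
The overlaps are $W_0\cap W_1=\partial D$ and $W_1\cap W_2=\partial D'$. The spaces $W_i^\circ=W_i\cap U_\Omega^{\rm an}$ are connected. We construct a torsor on each of them.

\smallskip\noindent\emph{The outer piece.} Let $T_0$ be the connected $H$-torsor on $U$ given by $\beta_0$. Over $k\ls z$ it is induced from an $I$-torsor $T_c$. We may choose $\delta$ so small that $T_c$ is trivial on $D'$. Indeed, $z=a(1+(z-a)/a)$ has a compatible system of roots of all orders prime to $p$ on $D'$, so the tame quotient of $T_c$ is trivial there. Hence $T_c|_{D'}$ is induced from a torsor under the wild subgroup of $I$. This subgroup is finite, so the torsor splits on a small disc around $a$. We fix a trivialization of $T_c|_{D'}$.

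\smallskip\noindent\emph{The inner piece.} Put $\Gamma=\gen{\sigma,\sigma^{x_1},\dots,\sigma^{x_m}}\subseteq K$. Lemma~\ref{lem:tail} applies with $\Gamma'=\Gamma\cap N$, and gives torsors $T_2$ and $S$. Choose $b\in\Omega$ with $0<|b|<\delta$, and pull them back to $D'$ along $w=(z-a)/b$. On $\partial D'$ we have $|w|=\delta/|b|>1$, so $\dO(\partial D')$ is an algebra over $k\ls{w^{-1}}$. Therefore
\begin{equation}\label{eq:inner}
 T_2|_{\partial D'}\simeq\Ind_{\gen\sigma}^\Gamma S|_{\partial D'}.
\end{equation}

\smallskip\noindent\emph{The middle piece.} Let $\cQ=T_c\times^IQ$, where $I$ acts on $Q$ by conjugation. This is a subsheaf of the sheaf of automorphisms of $T_c$, and our trivialization identifies $\cQ|_{D'}$ with $Q$. By Lemma~\ref{lem:runge} there is a $\cQ$-torsor $\xi$ on $\Spec R$ which is trivial on $\partial D$ and isomorphic to $\Ind_{\gen\sigma}^QS$ on $D'$. The twist $T_1=\xi\times^{\cQ}T_c$ is an $I$-torsor on $\Spec R$ with $T_1/Q=T_c/Q$. It comes with isomorphisms
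\begin{equation}\label{eq:middle}
 T_1|_{\partial D}\simeq T_c|_{\partial D},\qquad
 T_1|_{D'}\simeq\Ind_{\gen\sigma}^IS.
\end{equation}
Modulo $Q$, the first is the identity and the second is our trivialization of $T_c|_{D'}$.

\smallskip\noindent\emph{Gluing.} Extend the structure group of each $T_i|_{W_i^\circ}$ to $B$, and glue by \eqref{eq:inner} and \eqref{eq:middle}. At each finite level the pieces extend to finite covers of the $W_i$, by normalizing $\overline U_\Omega$ in $T_0$ and $\Spec\dO(D)$ in $T_1$. We thus obtain a compatible system of finite covers of $\overline U{}^{\rm an}_\Omega$. By rigid GAGA \cite[\S4.10]{FP} they are algebraic, and they define a $B$-torsor $T$ on $U_\Omega$. Since $Q$ and $\Gamma$ lie in $K$, modulo $K$ all pieces and gluing maps are those of the torsor given by $\beta_0$. So $T/K$ is as required.

\smallskip\noindent\emph{Connectedness.} We work at a fixed finite level, which we omit from the notation. The torsor $T_0$ is connected over the affinoid with ring $\dO(U)\widehat\otimes_k\Omega$, because it has integral reduction there. Every component of a finite \'etale cover of a connected space surjects onto that space, so $T_0|_{W_0^\circ}$ is connected. In the same way $T_2$ is connected over $\{|w|\leq1\}$, and hence over $W_2$.

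Let $Y$ be the connected component of $T^{\rm an}$ containing $T_0|_{W_0^\circ}$. Every component of $T_1|_{W_1^\circ}$ has points over $\partial D$, where $T_1$ is glued to $T_c\subseteq T_0$. So $Y$ contains $T_1|_{W_1^\circ}$. Over $\partial D'$ both $T_1$ and $T_2$ contain $S$, so $Y$ contains $T_2|_{W_2}$ as well. The stabilizer of $Y$ therefore contains $H$ and $\Gamma$. By (ii) it is all of $B$, and $T$ is connected.
\end{proof}

\subsection{Concluding the proof}

We first treat groups with a finite Sylow $p$-subgroup.

\begin{prop}\label{prop:step}
Let $B$ be a finitely generated profinite group with an open normal pro-$p'$ subgroup $N$, and let $K$ be a normal quasi-$p$ subgroup. Then every surjection $\alpha\colon\pi_1(U)\surj B/K$ lifts to a surjection onto $B$.
\end{prop}

\begin{proof}
We use induction on the order of a Sylow $p$-subgroup of $K$, and may assume that $K\neq1$. Suppose that $B$ has a normal quasi-$p$ subgroup $K'$ with $1\neq K'\subsetneq K$. Then both $K/K'$ and $K'$ have smaller Sylow $p$-subgroups than $K$, and we lift in two steps. So we may assume that there is no such $K'$. Then $K$ is the normal closure in $B$ of each of its elements of order $p$.

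Put $\overline B=B/N$, $\overline K=KN/N\neq1$ and $\overline A=B/KN$. Let $V\to U$ be the $\overline A$-cover given by $\alpha$. Applying (F3) to the $e$-fold fibre power of $\overline B$ over $\overline A$, we get $e$ surjective lifts $\pi_1(U)\surj\overline B$ with pairwise distinct restrictions $\pi_1(V)\to\overline K$. By (F1), only finitely many homomorphisms $\pi_1(V)\to\overline K$ are tame. Taking $e$ large, we find a surjective lift $\overline\beta$ which is wildly ramified on $V$.

Together $\alpha$ and $\overline\beta$ define a homomorphism
\[
 \pi_1(U)\longrightarrow B/K\times_{\overline A}\overline B=B/(K\cap N).
\]
It is surjective, because $\pi_1(V)$ surjects onto both the pro-$p'$ group $KN/K$ and the quasi-$p$ group $\overline K$, and these have no common nontrivial quotient. By (F2) it lifts to $\beta_0\colon\pi_1(U)\to B$. The image $H$ of $\beta_0$ satisfies $H(K\cap N)=B$.

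By the choice of $\overline\beta$, there is an inertia group at some $c\in\overline U\setminus U$ whose wild subgroup has an image $P$ under $\beta_0$ with $P\cap KN\neq1$. Let $I$ be the image of this inertia group. The finite $p$-group $P$ is normal in $I$, and $P\cap K=P\cap KN$ because $KN/K$ is pro-$p'$. Let $Q$ be the $p$-torsion of the centre of $P\cap K$, and choose $1\neq\sigma\in Q$. Then hypothesis (i) of Proposition~\ref{prop:insert} holds. The normal closure of $\sigma$ is $K$, so Proposition~\ref{prop:gen} gives hypothesis (ii). Proposition~\ref{prop:insert} now yields the required lift.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C} and Theorem~\ref{thm:A}]
Choose open normal subgroups $N_1\supseteq N_2\supseteq\cdots$ of $G$ with trivial intersection, such that $\gamma(N_1)$ is pro-$p'$. Put $G_i=G/p(N_i)$. Since $p(N_1)\subseteq\ker\gamma$, we have a tower
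\[
 \cdots\surj G_2\surj G_1\surj A
\]
with limit $G$. The kernels are quotients of $\ker\gamma$ or of some $p(N_i)$, so they are quasi-$p$. The group $G_i$ has the open normal pro-$p'$ subgroup $N_i^{(p')}$, which is finitely generated because $G$ is admissible. Hence $G_i$ is finitely generated. By Proposition~\ref{prop:step} we can lift $\alpha$ successively to surjections onto all $G_i$, and their limit is the surjection $\beta$. As explained in the introduction, Theorem~\ref{thm:A} follows.
\end{proof}

\section{Non-geometric surjections}\label{sec:exotic}

It remains to prove Theorem~\ref{thm:B}. We need two lemmas on admissibility.

\begin{lemma}\label{lem:variety}
Let $X$ be a normal connected variety over an algebraically closed field of characteristic $p$.
\begin{enumerate}[(1)]
\item The group $\pi_1(X)$ is admissible. It is countably based if the base field is countable.
\item A non-constant map $X\to\bA^1$ induces a map $\pi_1(X)\to\pi_1(\bA^1)$ with open image.
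\end{enumerate}
\end{lemma}

\begin{proof}
(1) Finite \'etale covers of $X$ are normal, so for admissibility it suffices to show that $\pi_1(X)^{(p')}$ is finitely generated. We may assume that $\dim X>0$, and replace $X$ by a smooth affine open subset. Let $C$ be the geometric generic linear curve section of $X$. By Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jou}, it is smooth, and connected finite \'etale covers of $X$ stay connected over $C$. So $\pi_1(C)$ surjects onto $\pi_1(X)$, and (F1) applies. Over a countable field, $\pi_1(X)$ is a quotient of the absolute Galois group of a countable field.

(2) A finitely generated field extension induces a map of absolute Galois groups with open image. Apply this to the two function fields.
\end{proof}

\begin{lemma}\label{lem:semidirect}
Let $G$ be admissible and let $\chi_i\colon G\to\bF_\ell^\times$, for $i\in J$, be characters of order $p$. Assume that every open subgroup of $G$ lies in $\ker\chi_i$ for only finitely many $i$. Then $\widetilde G=\big(\prod_{i\in J}\bF_\ell(\chi_i)\big)\rtimes G$ is admissible, and $\widetilde G^{(p')}=G^{(p')}$.
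\end{lemma}

\begin{proof}
Let $H\subseteq G$ be open, and let $J'\subseteq J$ be a cofinite set with $\chi_i|_H\neq1$ for all $i\in J'$. These characters are nontrivial on $p(H)$, so the maximal pro-$p'$ quotient of $\big(\prod_{i\in J'}\bF_\ell(\chi_i)\big)\rtimes H$ is $H^{(p')}$. Such subgroups form a basis of neighbourhoods of $1$ in $\widetilde G$, and admissibility can be checked on a basis. The case $H=G$, $J'=J$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear from (F1). Assume (a) and put $G=\pi_1(X)$. We use the family of Artin--Schreier torsors with which \cite[\S4]{AS} tells morphisms apart. Choose a non-constant $\varphi\in\dO(X)$, a prime $\ell\equiv1\bmod p$, and an embedding $\bF_p\hookrightarrow\bF_\ell^\times$. For $n\geq1$ prime to $p$, let $\chi_n\colon G\to\bF_\ell^\times$ be the character of the torsor
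\[
 y^p-y=\varphi^n.
\]
These are pulled back from pairwise distinct characters of $\pi_1(\bA^1)$. By Lemma~\ref{lem:variety}(2), only finitely many of them vanish on a given open subgroup of $G$. Discard those which are trivial, and put
\[
 \widetilde G=\Big(\prod_n\bF_\ell(\chi_n)^{n^2}\Big)\rtimes G.
\]
By Lemmas~\ref{lem:variety}(1) and~\ref{lem:semidirect}, Theorem~\ref{thm:A} gives a surjection $\pi_1(U)\surj\widetilde G$. Let $\alpha$ be its composite with $\widetilde G\surj G$. The coordinate projections are $n^2$ linearly independent classes in $\rH^1(\widetilde G,\bF_\ell(\chi_n))$, and inflation is injective. Hence
\[
 \dim\rH^1\big(\pi_1(U),\bF_\ell(\chi_n\alpha)\big)\geq n^2.
\]
Suppose that $\alpha$ is induced by a morphism of schemes $f\colon U\to X$. Then $\chi_n\alpha$ is the character of $y^p-y=(f^*\varphi)^n$. If $e$ is the degree of the polar divisor of $f^*\varphi$, its Swan conductors sum to at most $ne$. Now \eqref{eq:GOS} gives $n^2\leq r(U)-1+ne$ for infinitely many $n$, which is impossible.
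\end{proof}

Finally, Theorem~\ref{thm:A} also gives covers of varieties of higher dimension.

\begin{cor}
Let $X$ be a normal connected affine variety of positive dimension over $k$. Every countably based admissible quasi-$p$ group is a quotient of $\pi_1(X)$. If $\pi_1(X)^{(p')}=1$, for instance if $X=\bA^n_k$, there are no other countably based quotients.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:variety}(2), the group $\pi_1(X)$ surjects onto $\pi_1(V)$ for some connected finite \'etale cover $V$ of $\bA^1_k$. Apply Theorem~\ref{thm:A} to $V$. The converse follows from Lemma~\ref{lem:variety}(1), since quotients of admissible groups are admissible.
\end{proof}

\end{document}
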